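\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\se}{\hookrightarrow_{\mathrm s}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Characterizing existential closedness]{Characterizing existentially closed\\ II$_1$ factors by their bimodules}
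\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ioana and Tan proved that if a II$_1$ factor $M$ is existentially closed, then $\rL^2(M)$ weakly contains every $M$-bimodule. We strengthen their theorem to an equivalence. For every $1<p<\infty$ with $p\neq2$, the $\rL^p$ version of their conclusion characterizes existential closedness. So does the approximation of all factorizable maps by convex combinations of inner automorphisms. For $p=2$ the converse fails, and every separable II$_1$ factor embeds into a counterexample. We also show that their conclusion fails for all crossed products by groups containing $\F_2$. In particular, the factor of an existentially closed group is never existentially closed. Finally, we construct non-Gamma factors whose trivial bimodule weakly contains every mixing bimodule.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

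This paper studies how far the bimodules of a II$_1$ factor determine whether it is existentially closed. We use the ultrapower form of this model theoretic notion (see \cite{FGHS16,IT24}), and fix a free ultrafilter $\cU$ on $\mathbb N$.

\begin{definition}
Let $M\subset N$ be separable tracial von Neumann algebras. Then $M$ is {\it existentially closed in $N$} if the diagonal embedding $M\to M^{\cU}$ extends to a trace preserving embedding of $N$. A separable II$_1$ factor $M$ is {\it existentially closed} if this holds for all such $N$.
\end{definition}

It is enough to consider II$_1$ factors $N$, since $N$ can be replaced by $N*\rL(\mathbb Z)$. Ioana and Tan compared the following conditions on a separable II$_1$ factor $M$.
\begin{enumerate}
\item $M$ is existentially closed.
\item Each $M$-bimodule embeds into $\rL^2(M^{\mathcal V})$ for some ultrafilter $\mathcal V$.
\item $\rL^2(M)$ is dense in the space of $M$-bimodules for the Fell topology.
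\item $\rL^2(M)$ weakly contains all $M$-bimodules.
\item The maps $x\mapsto\sum_{i=1}^ka_i^*xa_i$, with $a_i\in M$, are pointwise $\|\cdot\|_2$-dense among the normal completely positive maps on $M$.
\end{enumerate}
Their main result \cite[Theorem A]{IT24} is that $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Leftrightarrow(5)$. By work of Marrakchi, each of (2) and (3) is equivalent to the conjunction of (4) and property Gamma, see \cite[Remark 1.3]{IT24}.

Two issues remained. The first is the converse. The only counterexample to $(2)\Rightarrow(1)$ in \cite{IT24} is the hyperfinite II$_1$ factor $R$, and it depends on the negative solution of the Connes Embedding Problem (CEP) \cite{JNVWY20}. The second is whether (4) implies property Gamma. A counterexample would have property (T), by \cite[Remark 1.2]{IT24}.

Our first main result gives stronger forms of (2), (4) and (5) which are equivalent to (1). Put $\El(M)=M\otimes_{\rm alg}M^{\rm op}$. An element $T=\sum_ia_i\otimes b_i^{\rm op}$ of $\El(M)$ acts by $T\xi=\sum_ia_i\xi b_i$ on every $M$-bimodule, and on $\rL^p(N)$ for every tracial $N\supset M$. We call $\Phi:M\to M$ {\it factorizable} (cf.\ \cite{AD06,HM11}) if $\Phi(x)=\rE_M(u^*xu)$ for a unitary $u$ in some tracial $N\supset M$.

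\begin{main}\label{char}
Let $M$ be a separable II$_1$ factor and let $1<p<\infty$, $p\neq2$. The following conditions, in which $N$ ranges over the separable tracial von Neumann algebras containing $M$, are equivalent.
\begin{enumerate}
\item[$(1)$] $M$ is existentially closed.
\item[$(2')$] For every $N$ and every unitary $u\in N$, there is an $M$-bimodular isometry $\overline{\operatorname{span}}(MuM)\to\rL^2(M^{\cU})$ which sends $u$ to a unitary.
\item[$(4')$] $\|T\|_{N\to\rL^2(N)}=\|T\|_{M\to\rL^2(M)}$, for every $N$ and $T\in\El(M)$.
\item[$(4_p)$] $\|T\|_{\rL^p(N)\to\rL^p(N)}=\|T\|_{\rL^p(M)\to\rL^p(M)}$, for every $N$ and $T\in\El(M)$.
\item[$(5')$] Every factorizable map on $M$ is a pointwise $\|\cdot\|_2$-limit of convex combinations of inner automorphisms.
\end{enumerate}
\end{main}

Every separable $M$-bimodule embeds into some $\rL^2(N)$ by \cite{Sh99}, so $(4_2)$ is exactly (4). Existentially closed factors are McDuff. Thus, for $p\neq2$, Theorem \ref{char} settles the analogues of both issues above.

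The closest earlier result is due to Haagerup and Musat \cite{HM15}, who reformulated the CEP as an approximation property for factorizable maps on matrix algebras. This essentially amounts to $(1)\Leftrightarrow(5')$ for $M=R$. Our proof, like Kirchberg's work \cite{Ki93}, recovers multiplicativity from a linear map which preserves enough unitaries. To use $(4_p)$, we construct an operator whose almost norming vectors are, up to small errors, unitaries multiplied by an almost central positive element. This element can have arbitrarily small support, and we remove it by means of Ekeland's variational principle.

Our second result shows that $p=2$ is an exception for reasons unrelated to the CEP.

\begin{main}\label{notec}
Every separable II$_1$ factor embeds into a separable McDuff II$_1$ factor which satisfies $(2)$--$(5)$ but is not existentially closed.
\end{main}

\begin{remark}
The range of $p$ in Theorem \ref{char} is optimal. Theorem \ref{notec} excludes $p=2$. The norm of $T\in\El(M)$ on a II$_1$ factor $M$ equals its Haagerup tensor norm \cite{CS92,AMS99}. Hence every II$_1$ factor satisfies $(4_\infty)$ and, by duality, $(4_1)$.
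\end{remark}

We next turn to the second issue. The following obstruction to (4) applies regardless of whether $M$ has property Gamma or property (T).

\begin{main}\label{crossed}
Let $M$ be a separable II$_1$ factor of one of the following forms.
\begin{enumerate}
\item[(a)] $M$ is the crossed product of a tracial von Neumann algebra $B$ by a trace preserving cocycle action of a countable group $G$ containing $\F_2$.
\item[(b)] $M$ has a Cartan subalgebra whose equivalence relation contains the orbits of an essentially free action of $\F_2$.
\end{enumerate}
Then some $M$-bimodule is not weakly contained in $\rL^2(M)$.
\end{main}

Case (a) includes the property (T) factors $\rL(\mathrm{PSL}_n(\mathbb Z))$, $n\geq3$, and the factors of icc hyperbolic groups. By \cite{GL09}, case (b) includes $\rL^\infty([0,1]^G)\rtimes G$ for every nonamenable $G$.

\begin{mcor}\label{groups}
Let $G$ be a countably infinite icc group.
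\begin{enumerate}
\item[(i)] If $G$ is linear, then each of $(2)$--$(5)$ holds for $\rL(G)$ if and only if $G$ is amenable.
\item[(ii)] If $G$ is an existentially closed group, then $\rL(G)$ is not existentially closed.
\end{enumerate}
\end{mcor}

Part (ii) answers a question from \cite[Section 4]{KE23}. Chifan, Drimbe and Ioana \cite{CDI22} asked whether any group factor is existentially closed (see also \cite{KE25}). Theorem \ref{crossed} reduces this question to groups which do not contain $\F_2$.

In the opposite direction, a non-Gamma factor can satisfy (4) for a large class of bimodules. Given $P\subset M$, we call an $M$-bimodule $\cH$ {\it weakly mixing over $P$} if neither $\cH$ nor its conjugate $\overline{\cH}$ contains a nonzero $P$-$M$-sub-bimodule of finite right $M$-dimension.

\begin{main}\label{full}
Every II$_1$ factor $P$ with property (T) is contained in a separable non-Gamma II$_1$ factor $M$ with the following properties.
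\begin{enumerate}
\item[(i)] $M$ is existentially closed in a separable tracial $N\supset M$ if and only if $P'\cap N=\C1$.
\item[(ii)] An $M$-bimodule is weakly contained in $\rL^2(M)$ if and only if it is the direct sum of a multiple of $\rL^2(M)$ and a bimodule which is weakly mixing over $P$.
\end{enumerate}
In particular, $\rL^2(M)$ weakly contains every mixing $M$-bimodule.
\end{main}

By \cite{CDI23}, $P$ can be chosen to contain any given separable II$_1$ factor. If $\rL^2(N)\ominus\rL^2(M)$ is weakly coarse, then it has no nonzero $P$-central vector, because $P$ is nonamenable. So (i) also strengthens \cite[Theorem F]{IT24}.

\begin{remark}
We do not decide whether (4) implies property Gamma for every II$_1$ factor. Theorem \ref{crossed} rules out the usual candidates for a counterexample. Theorem \ref{full} shows that a proof cannot use only mixing bimodules.
\end{remark}

\subsection*{Organization of the paper}
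Section \ref{prelim} contains preliminaries. In Section \ref{quadratic} we study the maxima of quadratic forms on unitary groups. The results stated above are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Tracial von Neumann algebras}
Tracial von Neumann algebras other than ultrapowers are separable, and inclusions preserve traces. We write $(M)_1$ for the unit ball and $\rU(M)$ for the unitary group of $M$. Every element of $(M)_1$ is the average of two unitaries.

We will use the standard local description of existential closedness. Namely, $M$ is existentially closed in $N$ if and only if, for all finite tuples $a$ in $(M)_1$ and $x$ in $(N)_1$, any finitely many $*$-moments of $(a,x)$ can be approximated by those of $(a,y)$ with $y$ in $(M)_1$. A McDuff factor $M$ is existentially closed in $M\ovt R$, because $M'\cap M^{\cU}$ contains $R$ \cite{McD70}.

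For $1<r<\infty$, the space $\rL^r(M)$ is uniformly convex \cite{PX03}. For $1\leq r,s<\infty$, the Mazur map $v|x|\mapsto v|x|^{r/s}$ from $\rL^r(M)$ to $\rL^s(M)$ is uniformly continuous on bounded sets \cite{Ri15}.

\subsection{Bimodules}
An $M$-bimodule $\cH$ is weakly contained in $\cK$ if and only if $\|T\|_{\mathbb B(\cH)}\leq\|T\|_{\mathbb B(\cK)}$ for all $T\in\El(M)$. A normal completely positive map $\Phi:M\to M$ gives a bimodule $\cH_\Phi$ with a cyclic vector $\xi_\Phi$ such that
$$\langle a\xi_\Phi b,\xi_\Phi\rangle=\tau(\Phi(a)b),\quad\text{for all }a,b\in M.$$
Every $M$-bimodule is a direct sum of bimodules $\cH_\Phi$ with $\Phi$ subunital and subtracial. For such $\Phi$, the vector $\xi_\Phi$ is {\it subtracial}: $\|a\xi_\Phi\|,\|\xi_\Phi a\|\leq\|a\|_2$ for all $a\in M$.

The following is a form of Popa's intertwining theorem \cite{Po06}; see \cite{PS12} and \cite[Appendix A]{Bo14}.

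\begin{fact}\label{wm}
Let $Q,B$ be tracial and let $\cH$ be a $Q$-$B$-bimodule. If $\cH\otimes_B\cK$ has a nonzero $Q$-central vector for some $B$-$Q$-bimodule $\cK$, then $\cH$ has a nonzero sub-bimodule of finite right $B$-dimension. If $\cH$ has such a sub-bimodule, then there are $d\geq1$, a normal $*$-homomorphism $\theta:Q\to\bM_d(B)$ and a nonzero row $\xi\in\cH^d$ with $x\xi=\xi\theta(x)$ for all $x\in Q$.
\end{fact}

We write $Q\se B$ if there is a nonzero, possibly non-unital, normal $*$-homomorphism $Q\to\bM_d(B)$ for some $d$.

\subsection{Property (T)}
Let $Q$ be a II$_1$ factor with property (T). By \cite{CJ85}, there are a finite set $F\subset\rU(Q)$ containing $1$ and $\kappa\geq1$ such that every vector $\xi$ in a $Q$-bimodule lies within distance $\kappa\max_{u\in F}\|u\xi-\xi u\|$ of a central vector. We call $(F,\kappa)$ a {\it Kazhdan pair}.

\begin{lemma}\label{near}
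Let $(F,\kappa)$ be a Kazhdan pair for $Q$, let $B\subset A$ be tracial, and let $\theta:Q\to A$ be a nonzero normal $*$-homomorphism. If
$$\|\theta(u)-\rE_B(\theta(u))\|_2\leq(2\kappa)^{-1}\|\theta(1)\|_2\quad\text{for all }u\in F,$$
then $Q\se B$.
\end{lemma}

\begin{proof}
Put $q=\theta(1)$ and consider $\xi=q\otimes_Bq$ in the $Q$-bimodule $q\rL^2(A)\otimes_B\rL^2(A)q$. Then $\|\xi\|^2=\|\rE_B(q)\|_2^2\geq\frac34\|q\|_2^2$. For $x\in\theta(F)$, we have
$$\|x\xi-\xi x\|^2\leq\|x\otimes_B1-1\otimes_Bx\|^2=2\|x-\rE_B(x)\|_2^2\leq\frac{\|q\|_2^2}{2\kappa^2}.$$
So there is a nonzero central vector, and Fact \ref{wm} applies.
\end{proof}

\subsection{Semicircular systems}\label{semi}
Let $B$ be tracial and let $(\cH,J)$ be a separable symmetric $B$-bimodule, for instance $\cK\oplus\overline\cK$. Shlyakhtenko \cite{Sh99} constructed a tracial von Neumann algebra $\Gamma(B,\cH)''\supset B$ with
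$$\rL^2(\Gamma(B,\cH)'')=\rL^2(B)\oplus\bigoplus_{n\geq1}\cH^{\otimes_B^n}.$$
We need the following properties; see also \cite[Section 3]{KV17} and \cite[Section 3]{IT24}.
\begin{itemize}
\item Direct sums of symmetric bimodules give free products amalgamated over $B$. Bimodular unitaries commuting with $J$ induce trace preserving automorphisms fixing $B$.
\item The coarse bimodule gives $B*\rL(\mathbb Z)$, and $\rL^2(B)^{\oplus\infty}$ gives $B\ovt\rL(\F_\infty)$.
\item A $J$-invariant subtracial vector of $\cH$ is an element of $\Gamma(B,\cH)''$ of norm at most $2$. Hence any subtracial vector of $\cH$ is an element of norm at most $4$.
\end{itemize}

The next lemma is an instance of Popa's malleability argument \cite{Po06}.

\begin{lemma}\label{descent}
If $Q$ is a II$_1$ factor with property (T) and $Q\se\Gamma(B,\cH)''$, then $Q\se B$.
\end{lemma}

\begin{proof}
Write $D=\Gamma(B,\cH\oplus\cH)''=B_1*_BB_2$, where $B_1$ and $B_2$ correspond to the two summands. The rotations of $\cH\oplus\cH$ and the reflection $1\oplus(-1)$ induce a continuous flow $(\alpha_t)$ and an automorphism $\beta$ of $D$. They satisfy $\beta|_{B_1}=\mathrm{id}$, $\beta\alpha_t=\alpha_{-t}\beta$ and $\alpha_{\pi/2}(B_1)=B_2$. We extend them entrywise to matrices.

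View $Q$ as a subfactor of $q\bM_d(B_1)q$, and suppose that $Q\se B$ fails. Decomposing into reduced words shows that the $B_1$-bimodule $\rL^2(D)\ominus\rL^2(B_1)$ and the $B_1$-$B_2$-bimodule $\rL^2(D)$ both have the form $\rL^2(B_1)\otimes_B\cK$. By Fact \ref{wm}, we get
\begin{equation}\label{comm}
Q'\cap q\bM_d(D)q\subset\bM_d(B_1)\quad\text{and}\quad I_{\pi/2}=\{0\},
\end{equation}
where $I_t$ is the space of $v\in q\bM_d(D)$ such that $xv=v\alpha_t(x)$ for all $x\in Q$.

Give $q\rL^2(\bM_d(D))\alpha_t(q)$ the $Q$-bimodule structure whose right action is twisted by $\alpha_t$. As $t\to0$, the vector $q\alpha_t(q)$ is asymptotically central and its norm tends to $\|q\|_2$. Property (T) and polar decomposition give $I_t\neq\{0\}$ for $t=2^{-k}\pi$ with $k$ large.

If $0\neq v\in I_t$, then $\beta(vv^*)=vv^*$ by \eqref{comm}. The element $v'=\alpha_t(\beta(v^*)v)$ belongs to $I_{2t}$, and $v'^*v'=\alpha_t((v^*v)^2)\neq0$. Iterating gives $I_{\pi/2}\neq\{0\}$, a contradiction.
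\end{proof}

\section{Quadratic forms on unitary groups}\label{quadratic}

The proof of Theorem \ref{char} passes through the following property of a II$_1$ factor $M$: for every tracial $N\supset M$ and every $S=S^*\in\El(M)$,
\begin{equation}\tag{$*$}
\sup_{u\in\rU(N)}\langle Su,u\rangle=\sup_{v\in\rU(M)}\langle Sv,v\rangle.
\end{equation}

\begin{lemma}\label{dual}
Conditions $(4')$, $(5')$ and $(*)$ are equivalent.
\end{lemma}

\begin{proof}
For $u\in\rU(N)$, put $\Phi_u(x)=\rE_M(u^*xu)$. If $T=\sum_ia_i\otimes b_i^{\rm op}$, then
\begin{equation}\label{pairing}
\langle Tu,u\rangle=\sum_i\tau(\Phi_u(a_i)b_i).
\end{equation}
Every pointwise $\|\cdot\|_2$-continuous linear functional can be approximated, uniformly on unital completely positive maps, by functionals of this form. The Hahn--Banach theorem therefore gives $(5')\Leftrightarrow(*)$.

By convexity, the norms in $(4')$ can be computed on unitaries. Taking $S=T^*T$ shows that $(*)$ implies $(4')$. Conversely, let $S=S^*=\sum_ia_i\otimes b_i^{\rm op}$ and $C=\sum_i\|a_i\|\|b_i\|$. Given $\varepsilon>0$, choose a real polynomial $r$ with $|r(t)^2-t-C|\leq\varepsilon$ on $[-C,C]$. Then $\|r(S)u\|_2^2$ is within $\varepsilon$ of $\langle Su,u\rangle+C$ for every $u\in\rU(N)$. Applying $(4')$ to $r(S)$ and letting $\varepsilon\to0$ gives $(*)$.
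\end{proof}

\begin{proposition}\label{star}
A II$_1$ factor $M$ satisfying $(*)$ is McDuff and existentially closed.
\end{proposition}

\begin{proof}
{\it Step 1: $M$ is McDuff.} Write $M=\bM_6(Q)$ and put $N=\bM_6(Q\otimes\bM_2(\C))$. Let $s_1,s_2,s_3\in\bM_2(\C)$ be anticommuting self-adjoint unitaries. Then
$$u=\operatorname{diag}\Big(s_1,s_2,s_3,\frac{s_1+s_2}{\sqrt2},\frac{s_1+s_3}{\sqrt2},\frac{s_2+s_3}{\sqrt2}\Big)$$
is a unitary in $N$. A similar unitary is used in \cite[Section 3]{HM11}.

Given a finite set $F\subset Q$, consider the following linear conditions on a matrix $v$: it is diagonal, its entries commute with $F$, and its last three diagonal entries are obtained from the first three as in $u$. They can be written as $D_1v=\cdots=D_lv=0$ with $D_k\in\El(M)$, and $u$ satisfies them. Applying $(*)$ to $-\sum_kD_k^*D_k$ gives unitaries in $M$ which satisfy them with arbitrarily small error.

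Let $F$ increase to a generating set and let the error tend to zero. We obtain unitaries $z_1,z_2,z_3\in Q'\cap Q^{\cU}$ such that $(z_i+z_j)/\sqrt2$ is unitary, that is, $z_i^*z_j+z_j^*z_i=0$, for $i\neq j$. If $Q'\cap Q^{\cU}$ were abelian, a character would give three pairwise orthogonal unit vectors in $\C=\mathbb R^2$. Hence $Q$ and $M$ are McDuff \cite{McD70}. In particular, $\bM_n(M)\cong M$ satisfies $(*)$ for every $n$.

{\it Step 2: $M$ is existentially closed.} Let $N\supset M$ be tracial and let $F\subset\rU(N)$ be a finite set containing $1$. Let $u\in\bM_n(N)$ be the block diagonal unitary whose blocks are the elements of $F^2\supset F$ and the unitaries
\begin{equation}\label{block}
\frac1{\sqrt2}\begin{pmatrix}1&h\\ g&-gh\end{pmatrix},\qquad g,h\in F.
\end{equation}
A convex combination of inner automorphisms of $\bM_n(M)$ equals $\Phi_v$ for a unitary $v=\sum_kv_k\otimes p_k\in\bM_n(M)\ovt R$, where $(p_k)$ is a partition of unity in $R$. Put $\mathcal M=(M\ovt R)^{\cU}$. By Lemma \ref{dual} and \eqref{pairing}, there is a unitary $v\in\bM_n(\mathcal M)$ with $\langle Tv,v\rangle=\langle Tu,u\rangle$ for all $T\in\El(\bM_n(M))$. For $a,b\in M$, we have
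$$\langle au_{ij}b,u_{kl}\rangle=n\langle(e_{ki}\otimes a)u(e_{jl}\otimes b),u\rangle,$$
and likewise for $v$. Thus $u_{ij}\mapsto v_{ij}$ extends to a well defined $M$-bimodular isometry $V$ on the bimodule generated by the entries of $u$.

It follows that $v$ is block diagonal and that $V(g)$ is unitary for every $g\in F^2$. The unitary $z=V(1)$ commutes with $M$. The columns of the image of \eqref{block} are orthogonal, so $z^*V(h)=V(g)^*V(gh)$. Therefore $\pi(g)=z^*V(g)$ satisfies
$$\pi(gh)=\pi(g)\pi(h)\quad\text{and}\quad\tau(\pi(g))=\langle V(g),V(1)\rangle=\tau(g),\quad\text{for }g,h\in F.$$
Moreover, $\pi(g)=z^*gz=g$ if $g\in F\cap M$.

Take a countable group $\mathcal G\subset\rU(N)$ which generates $N$ and such that $\mathcal G\cap M$ generates $M$. Letting $F$ increase to $\mathcal G$, a diagonal argument gives a trace preserving homomorphism $\mathcal G\to\rU(\mathcal M)$ fixing $\mathcal G\cap M$. It extends to a trace preserving embedding $N\to\mathcal M$ fixing $M$. Since $M$ is existentially closed in $M\ovt R$, the local description shows that it is existentially closed in $N$.
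\end{proof}

The next two lemmas derive $(*)$ from $(4_p)$. In both, $Q$ is a II$_1$ factor and $S=\sum_ia_i\otimes b_i^{\rm op}\in\El(Q)$ is self-adjoint.

\begin{definition}
A real number $c$ is {\it locally attainable} by $S$ if, for every finite $F\subset Q$ and $\varepsilon>0$, there are $v\in\rU(Q)$ and $h\in Q_+$ with $\tau(h)=1$ such that
$$\|[h,x]\|_1<\varepsilon\ \text{ for all }x\in F\cup\{v\},\qquad\re\tau(v^*(Sv)h)>c-\varepsilon.$$
\end{definition}

\begin{lemma}\label{flat}
Assume that $\bM_5(Q)$ satisfies $(4_p)$ for some $2<p<\infty$. If $N\supset Q$ is tracial and $u\in\rU(N)$, then $c=\langle Su,u\rangle$ is locally attainable by $S$.
\end{lemma}

\begin{proof}
It is enough to consider finite sets $F\subset\rU(Q)$ which contain $1$ and whose span contains all $a_i,b_i$. Put $A\eta=|F|^{-1}\sum_{x\in F}x\eta x^*$. For $t>0$, let $T_t\in\El(\bM_5(Q))$ be the operator which sends a matrix $X$ with $X_{11}=\xi$ and $X_{22}=\eta$ to
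$$\begin{pmatrix}\xi&0&0&0&0\\ \eta&0&0&0&0\\ 0&\xi&\eta&0&0\\ 0&0&0&A\eta&0\\ 0&0&0&0&\xi+tS\xi\end{pmatrix}.$$
With the non-normalized matrix trace, $\|T_tX\|_p^p$ equals
\begin{align*}
\Lambda_t(\xi,\eta)={}&\big\||\xi|^2+|\eta|^2\big\|_{p/2}^{p/2}+\big\||\xi^*|^2+|\eta^*|^2\big\|_{p/2}^{p/2}\\
&+\|A\eta\|_p^p+\|\xi+tS\xi\|_p^p.
\end{align*}
Passing to the diagonal is contractive. Hence $2\|T_t\|^p$ is the supremum of $\Lambda_t(\xi,\eta)$ subject to
\begin{equation}\label{norm}
\|\xi\|_p^p+\|\eta\|_p^p=2.
\end{equation}
Put $C=2^{1+p/2}+2$. Since $\|u+tSu\|_p\geq|1+tc|$, we have $\Lambda_t(u,1)\geq C+ptc$. By $(4_p)$, there are $\xi,\eta\in Q$, depending on $t$ and satisfying \eqref{norm}, such that
\begin{equation}\label{max}
\Lambda_t(\xi,\eta)\geq C+ptc-t^2.
\end{equation}

Each of the first two terms of $\Lambda_t$ is at most $(\|\xi\|_p^2+\|\eta\|_p^2)^{p/2}\leq2^{p/2}$. The third is at most $\|\eta\|_p^p$. So \eqref{max} gives
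\begin{equation}\label{gain}
\|\xi+tS\xi\|_p^p-\|\xi\|_p^p\geq ptc-t^2.
\end{equation}
The fourth term is $\|\xi\|_p^p+O(t)$, so the preceding upper bounds are asymptotically attained as $t\to0$. Since $p>2$, this forces $\|\xi\|_p\to1$ and $\|\eta\|_p\to1$. Uniform convexity of $\rL^{p/2}(Q)$ and $\rL^p(Q)$ then gives, for $x\in F$,
\begin{equation}\label{rigid}
\big\||\xi|^2-|\eta|^2\big\|_{p/2}\to0,\quad\big\||\xi^*|^2-|\eta^*|^2\big\|_{p/2}\to0,\quad\|[x,\eta]\|_p\to0.
\end{equation}

Write $y\approx y'$ if $\|y-y'\|_p\to0$ as $t\to0$. Put $k=|\xi|$ and choose $v,w\in\rU(Q)$ with $\eta=w|\eta|$ and $\xi=wvk$. We apply uniform continuity of the square root to the three relations in \eqref{rigid}. The first gives $|\eta|\approx k$ and $\eta\approx wk$. The second gives $wvkv^*w^*\approx wkw^*$. The third gives $xkx^*\approx k$ and $xwk\approx wkx\approx wxk$. Thus
\begin{equation}\label{move}
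vk\approx kv,\qquad xk\approx kx,\qquad w^*xwk\approx xk,\qquad\text{for }x\in\operatorname{span}F.
\end{equation}

Let $\mathcal J:\rL^p(Q)\to\rL^{p/(p-1)}(Q)$ be the Mazur map. By convexity of $\|\cdot\|_p^p$, the left side of \eqref{gain} is at most $pt\re\tau(\mathcal J(\xi+tS\xi)^*S\xi)$. Uniform continuity of $\mathcal J$ yields
$$\liminf_{t\to0}\ \re\sum_i\tau(k^{p-1}v^*w^*a_iwvkb_i)\geq c.$$
By \eqref{move}, we have $w^*a_iwvkb_i\approx w^*a_iwkvb_i\approx a_ikvb_i\approx a_ivb_ik$. H\"older's inequality now gives $\liminf_{t\to0}\re\tau(v^*(Sv)k^p)\geq c$.

Put $h=k^p/\|k\|_p^p$. For $x\in F\cup\{v\}$ we have $xkx^*\approx k$, and hence $\|xhx^*-h\|_1\to0$. Since $\|k\|_p\to1$, the pair $(v,h)$ is as required for small $t$.
\end{proof}

\begin{lemma}\label{patch}
If $c$ is locally attainable by $S$, then $c\leq\sup_{v\in\rU(Q)}\langle Sv,v\rangle$.
\end{lemma}

\begin{proof}
After adding the same scalar to $S$ and $c$, we may assume that $f(x)=\langle Sx,x\rangle$ is nonnegative on $\rL^2(Q)$, and hence convex. It then suffices to prove $c\leq\sup_{(Q)_1}f$.

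Fix $\delta>0$. The function $f$ is bounded and continuous on the complete metric space $((Q)_1,\|\cdot\|_1)$. Ekeland's principle \cite{Ek74} gives $y\in(Q)_1$ such that
\begin{equation}\label{ekeland}
f(x)\leq f(y)+\delta\|x-y\|_1\quad\text{for all }x\in(Q)_1.
\end{equation}
For $v\in\rU(Q)$ and a projection $e\in Q$, put $x=eve+(1-e)y(1-e)$. Then $x\in(Q)_1$ and $\|x-y\|_1\leq3\tau(e)$. Let $\partial(e)$ be the sum of $\|[e,z]\|_1$ over $z\in\{v,y\}\cup\{a_i,b_i\}_i$. Expanding $\tau(x^*a_ixb_i)$ and moving each $e$ to the right shows that
$$\big|f(x)-f(y)-\re\tau(v^*(Sv)e)+\re\tau(y^*(Sy)e)\big|\leq K\partial(e),$$
where $K$ depends only on $S$. By \eqref{ekeland},
\begin{equation}\label{cut}
\re\tau(v^*(Sv)e)\leq\re\tau(y^*(Sy)e)+3\delta\tau(e)+K\partial(e).
\end{equation}

Let $h\in Q_+$ have trace $1$ and put $e_s=1_{(s,\infty)}(h)$, so that $h=\int_0^\infty e_s\,ds$. For $z\in\rU(Q)$, Connes' inequality \cite[Section 1.2]{Co76} and the Powers--St{\o}rmer inequality give
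$$\int_0^\infty\|ze_sz^*-e_s\|_2^2\,ds\leq2\|zh^{1/2}z^*-h^{1/2}\|_2\leq2\|[h,z]\|_1^{1/2}.$$
Also, $\|[e_s,z]\|_1\leq(2\tau(e_s))^{1/2}\|ze_sz^*-e_s\|_2$. By Cauchy--Schwarz,
\begin{equation}\label{connes}
\int_0^\infty\|[e_s,z]\|_1\,ds\leq2\|[h,z]\|_1^{1/4}.
\end{equation}

Now take a net of pairs $(v,h)$, indexed by $(F,\varepsilon)$, which witnesses local attainability. Writing $y,a_i,b_i$ as linear combinations of unitaries, \eqref{connes} shows that $\int_0^\infty\partial(e_s)\,ds\to0$. Dixmier's averaging theorem shows that $\tau(zh)\to\tau(z)$ for every fixed $z\in Q$. Integrating \eqref{cut} with $e=e_s$ and passing to the limit gives $c\leq f(y)+3\delta$. As $\delta$ was arbitrary, the lemma follows.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{Proof of Theorem \ref{char}}
Assume (1). An embedding $N\to M^{\cU}$ fixing $M$ gives $(2')$. It also gives $(4_p)$, because $\|x\|_p=\lim_{n\to\cU}\|x_n\|_p$ for $x=(x_n)\in M^{\cU}$.

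Assume $(2')$, and let $(v_n)$ be a sequence of unitaries representing the image of $u$. Then $\langle Su,u\rangle=\lim_{n\to\cU}\langle Sv_n,v_n\rangle$ for all $S\in\El(M)$, so $(*)$ holds. By Lemma \ref{dual} and Proposition \ref{star}, conditions $(1)$, $(2')$, $(4')$ and $(5')$ are therefore equivalent.

Finally, assume $(4_p)$. The transpose of $\sum_ia_i\otimes b_i^{\rm op}$ under the trace pairing is $\sum_ib_i\otimes a_i^{\rm op}$, so by duality we may assume that $p>2$. Write $M=\bM_5(Q)$. Lemmas \ref{flat} and \ref{patch} show that $Q$ satisfies $(*)$. By Proposition \ref{star}, $Q$ is McDuff and existentially closed. Hence $M\cong Q$ satisfies (1).\hfill$\square$

\subsection{Proof of Theorem \ref{notec}}
We will build a factor which satisfies (4) but violates the following consequence of (1).

\begin{lemma}\label{tensor}
If $M$ is existentially closed and $Q_1,Q_2\subset M$ are II$_1$ subfactors with property (T), then $Q_1\ovt Q_2\se M$.
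\end{lemma}

\begin{proof}
Identify $M$ with $M\otimes1$ inside the crossed product of $M\ovt M$ by the flip. There, a unitary conjugate of $Q_2$ commutes with $Q_1$. So there are $w_n\in\rU(M)$ such that $\lim_{n\to\cU}\|[x,w_nyw_n^*]\|_2=0$ for all $x\in Q_1$ and $y\in Q_2$.

Put $B=Q_1'\cap M$. Property (T) for $Q_1$ shows that the $\|\cdot\|_2$-distance from $w_nyw_n^*$ to $B$ tends to zero along $\cU$, for each $y\in Q_2$. Lemma \ref{near} gives a nonzero normal $*$-homomorphism $\theta:Q_2\to\bM_d(B)$. The commuting factors $(1\otimes Q_1)\theta(1)$ and $\theta(Q_2)$ generate a copy of $Q_1\ovt Q_2$.
\end{proof}

{\it Proof of Theorem \ref{notec}.}
Let $N$ be a separable II$_1$ factor. By \cite{CIOS25}, there is a family $(Q_\alpha)$ of continuum many II$_1$ factors with property (T) such that $Q_\alpha\se Q_\beta$ only if $\alpha=\beta$.

Only countably many $\alpha$ satisfy $Q_\alpha\se N$, by the separability argument of \cite{Po86,Oz04}. Indeed, suppose otherwise. Then there are uncountably many maps $\theta_\alpha:Q_\alpha\to\bM_d(N)$ with a common $d$, a common positive lower bound on $\|\theta_\alpha(1)\|_2$, and Kazhdan pairs $(F_\alpha,\kappa)$ with a common $\kappa$ and a common cardinality. Since $\rL^2(\bM_d(N))$ is separable, we can find $\alpha\neq\beta$ for which the tuples $\theta_\alpha(F_\alpha)$ and $\theta_\beta(F_\beta)$ are as close as we wish. Lemma \ref{near} gives $Q_\alpha\se\theta_\beta(Q_\beta)\oplus\C(1-\theta_\beta(1))$. Hence $Q_\alpha\se Q_\beta$, a contradiction.

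Choose distinct members $Q_1,Q_2$ of the family such that $Q_1\se N$ fails. Put $Q=Q_1\ovt Q_2$ and $M_0=N\oplus Q_1\oplus Q_2$, with equal weights. Then $Q$ has property (T), and $Q\se M_0$ fails.

Define $M_{k+1}=\Gamma(M_k,\cH_k)''$ inductively, where
$$\cH_k=\rL^2(M_k)^{\oplus\infty}\oplus\big(\rL^2(M_k)\otimes\rL^2(M_k)\big)\oplus\bigoplus_{\Psi\in\mathcal D_k}\big(\cH_\Psi\oplus\overline{\cH_\Psi}\big)$$
and $\mathcal D_k$ is a countable pointwise $\|\cdot\|_2$-dense set of subunital, subtracial completely positive maps on $M_k$. Let $M=(\bigcup_kM_k)''$. The algebras $M_k*\rL(\mathbb Z)\subset M_{k+1}$ form an increasing sequence of II$_1$ factors, so $M$ is a II$_1$ factor. It is McDuff because $M_k'\cap M\supset\rL(\F_\infty)$ for all $k$. In particular, $M$ is isomorphic to its nonzero corners, so it contains unital copies of $N$, $Q_1$ and $Q_2$.

We next verify (4). Let $\Phi$ be a subunital, subtracial completely positive map on $M$. Approximate $\rE_{M_k}\circ\Phi|_{M_k}$ by some $\Psi_k\in\mathcal D_k$, and view $y_k=\xi_{\Psi_k}$ as an element of $M_{k+1}$ of norm at most $4$. If the approximations are chosen on sufficiently large finite sets and with errors tending to zero, then
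$$\langle ay_kb,y_k\rangle\to\tau(\Phi(a)b)$$
for $a,b$ in a $\|\cdot\|_2$-dense subset of $(M)_1$. The uniform bound on $y_k$ extends this to all $a,b\in M$. So $\cH_\Phi$ is weakly contained in $\rL^2(M)$, which proves (4). Since $M$ has property Gamma, it satisfies (2)--(5) by \cite[Theorem A and Remark 1.3]{IT24}.

If $M$ were existentially closed, Lemma \ref{tensor} would give $Q\se M$. By Lemma \ref{near}, we would have $Q\se M_k$ for some $k$. Applying Lemma \ref{descent} $k$ times would then give $Q\se M_0$, a contradiction.\hfill$\square$

\subsection{Proof of Theorem \ref{crossed}}
Let $m=2^k$ and $I=(\mathbb Z/2\mathbb Z)^k$. For $j,l\in I$, put $\varepsilon_{jl}=(-1)^{j\cdot l}$. The matrix $O=m^{-1/2}(\varepsilon_{jl})$ is orthogonal, and $\sum_{j,l}\varepsilon_{jl}=m$.

Choose a free family $(g_j)_{j\in I}$ in $\F_2$. Let $u_j\in M$ be the canonical unitary associated to $g_j$ in case (a), and a normalizing unitary implementing $g_j$ in case (b). Every nontrivial reduced word in the $u_j$ has trace zero, so they are free Haar unitaries. We compare two norms of
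$$T=\sum_{j,l\in I}\varepsilon_{jl}\,u_j\otimes(u_l^*)^{\rm op}.$$

{\it The norm on $\rL^2(M)$.} We associate to $\xi\in\rL^2(M)$ a nonnegative function $\xi^\sharp$ with the same Hilbert norm. In case (a), write $\xi=\sum_g\xi_gu_g$ with $\xi_g\in\rL^2(B)$, and define $\xi^\sharp\in\ell^2(G)$ by $\xi^\sharp(g)=\|\xi_g\|_2$. In case (b), identify $\rL^2(M)$ with $\rL^2(\mathcal R)$ as in \cite{FM77}, where $\mathcal R$ is the equivalence relation, and let $\xi^\sharp$ be the pointwise absolute value. In both cases,
$$|\langle\xi,\eta\rangle|\leq\langle\xi^\sharp,\eta^\sharp\rangle,\qquad(u_j\xi)^\sharp=\lambda(g_j)\xi^\sharp,\qquad(\xi u_j)^\sharp=\rho(g_j^{-1})\xi^\sharp.$$
Here $\lambda$ and $\rho$ are left and right translation on $G$ in case (a), and translation in the two coordinates of $\mathcal R$ in case (b). As representations of $\F_2$, they are direct integrals of multiples of the regular representation. By \cite{AO76}, both $\sum_j\lambda(g_j)$ and $\sum_j\rho(g_j^{-1})$ have norm at most $2\sqrt m$. Hence
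\begin{equation}\label{upper}
|\langle T\xi,\eta\rangle|\leq\sum_{j,l}|\langle u_j\xi,\eta u_l\rangle|\leq\Big\langle\sum_j\lambda(g_j)\xi^\sharp,\sum_l\rho(g_l^{-1})\eta^\sharp\Big\rangle\leq4m\|\xi\|_2\|\eta\|_2.
\end{equation}

{\it A bimodule with larger norm.} Let $\mu$ be the semicircle law on $[-2,2]$ and put $f(t)=\exp(2\pi\mathrm i\int_0^td\mu)$. This function identifies $\mu$ with the Haar measure of the circle. So $L=\{u_j\mid j\in I\}''$ is generated by a free semicircular family $(s_j)$ with $u_j=f(s_j)$.

Expand $f=\sum_{n\geq1}c_nU_n$ in the orthonormal polynomials of $\mu$. We have $c_1=\int tf(t)\,d\mu(t)\neq0$, because $t\operatorname{Im}f(t)>0$ for $0<|t|<2$. Voiculescu's free Gaussian functor \cite{VDN92} gives a trace preserving automorphism $\alpha$ of $L$ with $\alpha(s_j)=\sum_lO_{jl}s_l$. In the Fock space, $U_n(s_j)$ is the $n$th tensor power of the unit vector $s_j$. Therefore
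$$\tau(\alpha(u_j)u_l^*)=\sum_{n\geq1}|c_n|^2(O_{jl})^n.$$
The sum $\sum_{j,l}\varepsilon_{jl}(O_{jl})^n$ equals $m^{2-n/2}$ for odd $n$ and $m^{1-n/2}$ for even $n$. For $\Phi=\alpha\circ\rE_L$, we conclude that
$$\langle T\xi_\Phi,\xi_\Phi\rangle=\sum_{j,l}\varepsilon_{jl}\tau(\alpha(u_j)u_l^*)\geq|c_1|^2m^{3/2}.$$
This exceeds $4m$ when $m$ is large. Since $\|\xi_\Phi\|=1$, \eqref{upper} shows that $\cH_\Phi$ is not weakly contained in $\rL^2(M)$.\hfill$\square$

\subsection{Proof of Corollary \ref{groups}}
If $G$ is amenable, then $\rL(G)\cong R$ by \cite{Co76}, and $R$ satisfies (2)--(5) by \cite[Theorem A and Corollary B]{IT24}. A nonamenable linear group contains $\F_2$ \cite{Ti72}. An existentially closed group contains every finitely generated group with solvable word problem \cite{Ne73}, so it also contains $\F_2$. In both cases, Theorem \ref{crossed} shows that $\rL(G)$ fails (4), and hence all of (1)--(5).\hfill$\square$

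\subsection{Proof of Theorem \ref{full}}
Call a separable tracial algebra $B\supset P$ {\it admissible} if $P'\cap B=\C1$. Using conditional expectations, one sees that the algebra generated by an increasing sequence of admissible algebras is admissible. We apply the usual construction of existentially closed structures to this class.

For each admissible $B$, fix a countable $\|\cdot\|_2$-dense subset of $(B)_1$. A {\it system over $B$} is a finite list of inequalities $|\tau(w(a,x))-r_w|<\varepsilon$. Here $a$ is a tuple from the dense subset, $x$ is a tuple of unknown contractions, $w$ is a $*$-monomial, $r_w\in\mathbb Q(\mathrm i)$ and $\varepsilon\in\mathbb Q_{>0}$. There are countably many systems over $B$.

Construct $P=M_0\subset M_1\subset\cdots$ by treating one system at each step, so that every system over each $M_k$ is treated at some step $l\geq k$. If the system has a solution in an admissible extension of $M_l$, let $M_{l+1}$ be such an extension. Otherwise, put $M_{l+1}=M_l$. Then $M=(\bigcup_kM_k)''$ is admissible, so it is a II$_1$ factor. Property (T) gives $P'\cap M^{\cU}=\C1$. In particular, $M$ does not have property Gamma.

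(i) If $N\supset M$ is admissible, then every system over some $M_k$ which is solvable in $N$ is solvable in $M$. Hence $M$ is existentially closed in $N$. Conversely, an embedding $N\to M^{\cU}$ fixing $M$ sends $P'\cap N$ into $P'\cap M^{\cU}=\C1$.

(ii) Suppose that $\cH$ is weakly mixing over $P$. To prove weak containment, we may assume that $\cH$ is separable. Put $\cK=\cH\oplus\overline\cH$ and $N=\Gamma(M,\cK)''$. By Fact \ref{wm}, the bimodule $\rL^2(N)\ominus\rL^2(M)=\cK\otimes_M\rL^2(N)$ has no nonzero $P$-central vector. So $N$ is admissible, and (i) gives $\cH\subset\rL^2(M^{\cU})$. Thus $\cH$ is weakly contained in $\rL^2(M)$. This proves the ``if'' part.

The converse follows the approach of \cite[Proposition 3.2]{BMO20}. After splitting off a multiple of $\rL^2(M)$, we may assume that $\cH$ is weakly contained in $\rL^2(M)$ but contains no copy of it. Then $\cH$ is a representation of the C$^*$-algebra $A\subset\mathbb B(\rL^2(M))$ generated by $\El(M)$.

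Let $(F,\kappa)$ be a Kazhdan pair for $P$, and let $\theta:P\to\bM_d(M)$ be a normal $*$-homomorphism with $q=\theta(1)$. Define operators on rows $\xi\in\rL^2(M)^d$ by
$$D_u\xi=u\xi-\xi\theta(u),\qquad\Delta_\theta=\sum_{u\in F}D_u^*D_u\in\bM_d(A).$$
On $\rL^2(M)^d(1-q)$ we have $\Delta_\theta=|F|$. On the $P$-bimodule $\rL^2(M)^dq$, the kernel of $\Delta_\theta$ is the space of central vectors, and $\Delta_\theta\geq\kappa^{-2}$ on its orthogonal complement.

If $\eta,\eta'$ are central, then $\eta\eta'^*\in\rL^1(M)$ commutes with $P$, so it equals $\langle\eta,\eta'\rangle1$. Thus $r$ orthonormal central vectors form an $r\times d$ matrix $W$ over $M$ with $WW^*=1$. This forces $r\leq d$. Consequently, $\Delta_\theta$ is invertible modulo compact operators.

Taking $\theta$ to be the inclusion shows that $A$ contains the projection onto $\C1$. Since $A$ is irreducible, it contains all compact operators. These act as zero on $\cH$, because $\cH$ contains no copy of $\rL^2(M)$. So every $\Delta_\theta$ is invertible on $\cH^d$. By Fact \ref{wm}, $\cH$ has no nonzero $P$-$M$-sub-bimodule of finite right dimension. The same argument applies to $\overline\cH$, which proves (ii).

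Finally, let $\cH$ be mixing in the sense of \cite{PS12}. This means that whenever $u_n\in\rU(M)$ tends weakly to $0$, we have $\sup_{y\in(M)_1}|\langle u_n\zeta y,\zeta'\rangle|\to0$ for all $\zeta,\zeta'\in\cH$, and likewise in $\overline\cH$. Take such a sequence in $\rU(P)$. A row $\xi$ with $x\xi=\xi\theta(x)$ for all $x\in P$ satisfies $\|\xi\|^2=\langle u_n\xi\theta(u_n)^*,\xi\rangle\to0$, so $\xi=0$. Hence $\cH$ is weakly mixing over $P$, and (ii) applies.\hfill$\square$

\end{document}
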